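\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Law}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}

\title{Sharp Wasserstein rates for the time-marginals of the Euler scheme with H\"older, Lipschitz or hypoelliptic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate for the supremum in time of the $\rho$-Wasserstein distance between the marginal laws of a multidimensional diffusion and of its Euler scheme with $N$ uniform steps. If the diffusion is uniformly elliptic and its coefficients are bounded and $\gamma$-H\"older continuous in time and space, with $0<\gamma\le1$, the rate is $N^{-\gamma}$ for every finite $\rho$. This removes both the logarithmic factor and the two spatial derivatives from a theorem of Alfonsi, Jourdain and Kohatsu-Higa. For smooth coefficients we also dispense with ellipticity. If H\"ormander's condition holds at the starting point with brackets of weight at most $r$, where $r\ge2$, the rate is $N^{-r/(2r-2)}$, and this exponent is optimal for every $r$.
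\end{abstract}

\section{Introduction}
Let $T>0$, $x_0\in\R^d$, and let $W$ be a $d'$-dimensional Brownian motion. Given measurable coefficients $b$ and $\sigma$ on $[0,T]\times\R^d$, with values in $\R^d$ and $\R^{d\times d'}$, we compare the solution of
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(s,X_s)ds+\int_0^t\sigma(s,X_s)dW_s
\end{equation}
with its Euler scheme of step $h=T/N$,
\begin{equation}\label{euler}
\bar X_t=x_0+\int_0^tb(\tau_s,\bar X_{\tau_s})ds+\int_0^t\sigma(\tau_s,\bar X_{\tau_s})dW_s,\qquad \tau_s=h\lfloor s/h\rfloor .
\end{equation}
For $\rho\ge1$, the Wasserstein distance $\W_\rho(\mu,\nu)$ is the infimum of $\E[|\xi-\xi'|^\rho]^{1/\rho}$ over random vectors $\xi,\xi'$ with laws $\mu,\nu$. Our subject is the quantity
\[
\Delta_\rho(t)=\W_\rho(\Law(X_t),\Law(\bar X_t))
\]
and its supremum over $t\in[0,T]$.

The expansion of Talay and Tubaro \cite{TT} shows that the order of $\Delta_\rho$ cannot exceed one in general. For $\rho=1$, order one follows from the density estimates of Gobet and Labart \cite{GL}, under uniform ellipticity and with three spatial derivatives. General exponents $\rho$ were treated by Alfonsi, Jourdain and Kohatsu-Higa, first for $d=1$ \cite{AJK1} and then in any dimension \cite{AJK2}. They assume that $a=\sigma\sigma^*$ is uniformly elliptic, that $b$ and $\sigma$ are $\gamma$-H\"older in time, and that they are bounded with two bounded continuous spatial derivatives. Their conclusion is
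\begin{equation}\label{ajk}
\sup_{t\le T}\Delta_\rho(t)\le C\big(1+\mathbf 1_{\gamma=1}\sqrt{\ln N}\big)N^{-\gamma}.
\end{equation}
They remove the logarithm only by refining the grid near the origin. More recently, Li, Wang and Wang \cite{LWW} bounded the relative entropy by $CN^{-2}$ for elliptic $C^3$ coefficients and a regular initial density. This gives order one in $\W_2$ when a transport inequality is available. For coefficients which are $\gamma$-H\"older in space and $\gamma/2$-H\"older in time, the classical weak order is $\gamma/2$; see Mikulevi\v cius and Platen \cite{MP} and Konakov and Menozzi \cite{KM}.

Less is known without ellipticity. Under a H\"ormander condition, Bally and Talay \cite{BT} obtained weak order one at a fixed time for bounded measurable test functions. With no non-degeneracy at all, the Wasserstein order can drop to $1/2$, by an example of Davie \cite{Davie} which is detailed by Flint and Lyons \cite{FL}.

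We improve \eqref{ajk} in two directions. First, the bound $CN^{-\gamma}$ holds on the uniform grid for all $\gamma\in(0,1]$, and the only spatial regularity it needs is $\gamma$-H\"older continuity. Second, for smooth hypoelliptic equations we find the exact worst-case order. It takes the values $1,\frac34,\frac23,\frac58,\dots$ according to the weight of the brackets needed.

The method of \cite{AJK2} is to differentiate $\W_\rho$ in time. We work instead at a fixed time, and join the two laws by a curve of measures with small velocity. In the elliptic case this is the comparison of $\W_\rho$ with a negative Sobolev norm due to Peyre \cite{Peyre} and Ledoux \cite{Ledoux}, and the main task is to estimate this norm for rough coefficients. In the hypoelliptic case we combine the duality approach of Cl\'ement, Kohatsu-Higa and Lamberton \cite{CKL} and a localization as in \cite{BT} with privileged coordinates \cite{Bel,BS} and an estimate of Kusuoka and Stroock \cite{KS}.

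The results are stated in Section \ref{sec:main} and explained informally in Section \ref{sec:heur}. The upper bounds are proved in Sections \ref{sec:ell} and \ref{sec:hyp}, and the lower bounds in Section \ref{sec:low}. Section \ref{sec:tech} collects the technical lemmas.

\subsection*{Notations}
\begin{itemize}
\item $B(R)$ is the closed ball of radius $R$ about the origin, and $g_s$ is the density of $\mathcal N(0,sI_d)$. The norm of $L^n(\Omega)$ is $\|\cdot\|_n$.
\item We set $\ba=(\frac12a,b)$ and $\D\phi=(\nabla^2\phi,\nabla\phi)$, so that the generator is $L\phi=\ba\cdot\D\phi$.
\item For $\zeta=(s,z)\in\R\times\R^d$, we set $|\zeta|=|s|^{1/2}+|z|$, $\delta_\zeta F=F(\cdot+\zeta)-F$ and $\delta_z=\delta_{(0,z)}$.
\item $\sigma_j$ is the $j$th column of $\sigma$, and $\partial\sigma_j$ is its spatial Jacobian matrix.
\item The positive constants $C$ and $c$ may change from line to line.
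\end{itemize}

\section{The main results}\label{sec:main}
\begin{thm}\label{thm1}
Let $\gamma\in(0,1]$. Assume that for some $K$ and all $s,t\in[0,T]$, $x,y\in\R^d$,
\[
|\ba(t,x)|\le K,\qquad a(t,x)\ge K^{-1}I_d,\qquad|\ba(t,x)-\ba(s,y)|\le K(|t-s|+|x-y|)^\gamma .
\]
Then for every $\rho\in[1,\infty)$ there is $C=C(d,K,\gamma,T,\rho)$ such that
\[
\forall N\ge1,\ \forall t\in[0,T],\qquad\W_\rho(\Law(X_t),\Law(\bar X_t))\le\frac{C\,t^{(1-\gamma)/2}}{N^\gamma}.
\]
\end{thm}

\begin{rem}
Here $X$ is the weak solution of \eqref{sde}, which is unique in law. The assumptions of \cite[Theorem 2.1]{AJK2} imply ours with the same $\gamma$, because a bounded Lipschitz function is $\gamma$-H\"older. For $\gamma=1$, the theorem says that bounded Lipschitz coefficients and uniform ellipticity give the rate $1/N$ in every $\W_\rho$.
\end{rem}

For the second result, consider the following vector fields on $\R^{1+d}$:
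\[
V_j=\sigma_j\cdot\nabla\quad(1\le j\le d'),\qquad V_0=\partial_t+\Big(b-\frac12\sum_{j\ge1}\partial\sigma_j\sigma_j\Big)\cdot\nabla .
\]
The weight $\|\alpha\|$ of a word $\alpha=(i_1,\dots,i_l)$ in $\{0,\dots,d'\}$ is its length, with the letter $0$ counted twice. For $j\ge1$, the bracket $V_{[\alpha,j]}=[V_{i_1},[\dots,[V_{i_l},V_j]\dots]]$ has weight $\|\alpha\|+1$. It has no $\partial_t$ component. The empty word is allowed and gives $V_j$.

\begin{thm}\label{thm2}
Let $b,\sigma$ be $C^\infty$ on $\R^{1+d}$, with bounded derivatives of all positive orders. Let $r\ge2$ be an integer such that the brackets $V_{[\alpha,j]}(0,x_0)$ of weight at most $r$ span $\R^d$. Then for every $\rho\in[1,\infty)$ there is $C$ such that
\begin{equation}\label{profile}
\forall N\ge1,\ \forall t\in(0,T],\qquad\W_\rho(\Law(X_t),\Law(\bar X_t))\le C\min\Big(\sqrt{\frac tN},\ \frac{t^{1-r/2}}N\Big).
\end{equation}
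Consequently $\sup_{t\le T}\Delta_\rho(t)\le CN^{-r/(2r-2)}$.
\end{thm}

The last bound follows by separating the cases $t\le N^{-1/(r-1)}$ and $t>N^{-1/(r-1)}$. The order is thus one at every fixed time. It is one uniformly in time as soon as the $V_j$ and $[V_i,V_j]$, $i,j\ge1$, span $\R^d$ at the single point $(0,x_0)$. The next statement shows that the rates are sharp.

\begin{prop}\label{prop:low}
Let $T=1$ and $x_0=0$.
\begin{enumerate}
\item For each $\gamma\in(0,1]$, there is an equation as in Theorem \ref{thm1} with $\Delta_1(1)\ge cN^{-\gamma}$ for infinitely many $N$. For $\gamma=1$ it also satisfies the assumptions of Theorem \ref{thm2} with $r=2$.
\item Let $\gamma\in(0,1]$ and $\rho>1$. For each large $N$, there is a time-homogeneous scalar equation as in Theorem \ref{thm1} with $\Delta_\rho(1)\ge cN^{-\gamma}$, where $K$ and $c$ do not depend on $N$.
\item For each $r\ge3$, there is an equation in $\R^2$ as in Theorem \ref{thm2} with $\sup_t\Delta_1(t)\ge cN^{-r/(2r-2)}$ for all large $N$. For $\rho>1$ it satisfies the reverse of \eqref{profile}, up to a constant, at all grid times below some fixed $t_0>0$.
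\end{enumerate}
\end{prop}

Since $\W_\rho$ increases with $\rho$, we assume $\rho>2$ in the proofs of the upper bounds.

\section{Heuristic proof of the main results}\label{sec:heur}
This section is only a guide, and nothing in it is used later.

Let $u$ solve the backward equation with terminal value $f$, and let $\Phi=\D u$. Ignoring the time dependence of $\ba$, the weak error is the time integral of $-\E[(\ba(\bar X_t)-\ba(\bar X_{\tau_t}))\cdot\Phi(t,\bar X_t)]$. Exchanging $\bar X_{\tau_t}$ and $\bar X_t$ changes the sign of the first factor, which has size $h^{\gamma/2}$. It changes the second factor and the joint density by $h^{\gamma/2}$ only. The expectation therefore has size $h^\gamma$.

If only $\nabla f$ is controlled, this estimate carries a factor $(T-t)^{-(1+\gamma)/2}$, which is integrable for $\gamma<1$. For $\gamma=1$ we integrate in time before taking norms. The function $\int u\,dt$ solves an elliptic equation, and so has two more derivatives than $f$. All this must be done in spaces weighted by the density of $X_t$. The logarithm of this density turns out to oscillate boundedly at a scale which is only polynomially small in the distance to $x_0$. Polynomial losses are then absorbed by the Gaussian tails.

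In the hypoelliptic case, $\bar X_t-X_t$ behaves like a centered noise of size $\sqrt{th}$, almost independent of $X_t$. The law of $X_t$ is smooth at the scale $t^{r/2}$ in its thinnest direction. A centered noise which is smaller than this scale moves the law by its variance divided by the scale, that is by $th/t^{r/2}$. This gives the two terms in \eqref{profile}.

\section{A rigorous proof of Theorem \ref{thm1}}\label{sec:ell}
\subsection{Strategy of the proof}
Extend the coefficients to all real times by freezing them outside $[0,T]$, and fix $t\in(0,T]$. The process $((X_{ts}-x_0)/\sqrt t)_s$ has coefficients $a(ts,x_0+\sqrt tx)$ and $\sqrt t\,b(ts,x_0+\sqrt tx)$. The same scaling turns $\bar X$ into an Euler scheme with step $h/t$. This step can be replaced by $1\wedge(h/t)$ without changing the value at time $1$. Taking $\kappa=(t/T)^{\gamma/2}$ and enlarging $K$, we see that Theorem \ref{thm1} follows from the next statement.

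\begin{prop}\label{prop:scaled}
Let $x_0=0$ and $h,\kappa\in(0,1]$. Assume that $|\ba|\le K$ and $a\ge K^{-1}I_d$ on $\R\times\R^d$, and that
\[
|\ba(t,x)-\ba(s,y)|\le K\kappa(|t-s|+|x-y|)^\gamma.
\]
Then $\Delta_\rho(1)\le C\kappa h^\gamma$, with $C=C(d,K,\gamma,\rho)$.
\end{prop}

We keep these assumptions throughout the section, and set $\eps=\kappa h^{\gamma/2}$. Let $p_t$ and $\bar p_t$ be the densities of $X_t$ and $\bar X_t$, and let $p(s,x;t,y)$ be the transition density of $X$. There are constants $C_0$ and $0<\lambda<1<\Lambda$, depending only on $(d,K,\gamma)$, such that
\begin{equation}\label{aronson}
C_0^{-1}g_{\lambda(t-s)}(y-x)\le p(s,x;t,y)\le C_0\,g_{\Lambda(t-s)}(y-x),\qquad0<t-s\le4 .
\end{equation}
This is classical. Lemaire and Menozzi \cite[Theorem 2.1]{LM} proved the same bounds for the transition densities of the scheme between grid times, uniformly in $h$, assuming that $b$ is bounded and that $a$ is bounded, uniformly elliptic and H\"older in space.

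After a change of constants, these bounds also hold for the conditional density of $\bar X_t$ given the past up to time $s$, with $x=\bar X_s$, for arbitrary $0\le s<t\le4$. It suffices to compose with at most two incomplete steps, which are Gaussian.

For a parameter $R\ge2$, we give $p_t$ a small heavy tail by setting
\[
w_t=p_t+e^{-R^2}m_t,\qquad m_t(x)=\sqrt t\,(t+|x|^2)^{-(d+1)/2}.
\]
\emph{We write $A\lesssim B$ when $A\le CR^CB$}, where $C$ depends only on $d,K,\gamma$ and the integrability exponents. Lemmas \ref{lem:scale} and \ref{lem:comp} provide constants $k$ and $k_1$ with the following properties. With $\ell=R^{-k}\le1/100$, and for $0<s<t\le3$,
\begin{gather}
w_{t'}(x+z)\le Ce^{C|z|/(\ell\sqrt t)}w_t(x)\ \text{ if }|t'-t|\le\ell^2t,\qquad w_s\le C(t/s)^{d/2}w_t,\label{w1}\\
\bar p_t\le Cw_t\ \text{ if }\eps R^{k_1}\le1.\label{w2}
\end{gather}
Moreover $g_{\Lambda t}\le Cm_t$, and $m_s*m_{t-s}\le Cm_t$ by the semigroup property of the Poisson kernel. Hence $\int w_t\le C$ and
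\begin{equation}\label{w3}
\int w_s(x)\big(p(s,x;t,y)+e^{-R^2}m_{t-s}(x-y)\big)dx\le Cw_t(y).
\end{equation}
The core of the proof is the following weak error estimate.

\begin{prop}\label{prop:weak}
Let $q\in(1,2)$, $R\ge2$ and $\eps R^{k_1}\le1$. For every $f\in C_c^\infty(\R^d)$,
\[
\Big|\int f(\bar p_1-p_1)\Big|\lesssim\kappa h^\gamma\,\big\||f|+|\nabla f|\big\|_{L^q(w_1)}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:scaled}]
Let $q_0=\rho/(\rho-1)$ and $1<q<q_0$. Set $A_1=B(2)$ and $A_j=B(2^j)\setminus B(2^{j-2})$ for $j\ge2$. Let $(\chi_j)$ be a smooth partition of unity subordinate to these sets, with uniformly bounded gradients. For $R=R_j=2^j/\sqrt\lambda$, we have $w_1\le Cp_1$ on $A_j$. Let $\chi$ be the sum of the $\chi_j$ over the indices such that $\eps R_j^{k_1}\le1$, and let $e=\bar p_1-p_1$.

Take $f\in C_c^\infty$ and set $\tilde f=f-\int fg_\lambda$. For these indices, Proposition \ref{prop:weak}, H\"older's inequality and the Poincar\'e inequality of Lemma \ref{lem:poinc} give
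\[
\Big|\int\chi_j\tilde fe\Big|\le C\kappa h^\gamma\,2^{Cj}\,\PP(X_1\in A_j)^{1/q-1/q_0}\|\nabla f\|_{L^{q_0}(p_1)}.
\]
The right-hand side is summable in $j$ by \eqref{aronson}. Setting $\xi=(1-\chi)e+g_\lambda\int\chi e$, we get
\[
\Big|\int f(e-\xi)\Big|=\Big|\int\chi\tilde fe\Big|\le C\kappa h^\gamma\|\nabla f\|_{L^{q_0}(p_1)}.
\]
We have $\int\xi=0$, and the Gaussian upper bounds give $\int|\xi|\le2\int(1-\chi)|e|\le C\eps^{4\rho}$. Lemma \ref{lem:transport} now yields $\Delta_\rho(1)\le C(\kappa h^\gamma+\eps^2)\le C\kappa h^\gamma$.
\end{proof}

The rest of the section proves Proposition \ref{prop:weak}. We normalize $\||f|+|\nabla f|\|_{L^q(w_1)}=1$ and let $q'>2$ be conjugate to $q$. For a time interval $I$, set
\[
[F]_I=\Big(\frac1{|I|}\int_I\!\int|F|^qw\Big)^{1/q},\qquad[F]^*_I=\Big(\frac1{|I|}\int_I\!\int|F|^{q'}w^{1-q'}\Big)^{1/q'}.
\]
Then $\int_I\int|FF'|\le|I|\,[F]_I[F']_I^*$ and $[w]_I^*\le C$. We cut $(0,1)$ into the blocks
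\[
I_\theta=[1-2\theta,1-\theta],\qquad I'_\theta=[\theta,2\theta],\qquad\theta\in\{2^{-2},2^{-3},\dots\}.
\]

\subsection{Estimates on the backward equation}
Let $P_{s,t}$ be the transition operators of $X$, $u(t,\cdot)=P_{t,1}f$ and $\Phi=\D u$. By Schauder theory \cite{KrH}, $u$ is $C^{1,2}$ with bounded derivatives on $[-1,1]\times\R^d$, and $(\partial_t+L)u=0$.

\begin{lem}\label{lem:back}
For $|z|,|\zeta|\le\ell^4\sqrt\theta$,
\begin{gather}
[\nabla u]_{I_\theta}\lesssim1,\qquad[\Phi]_{I_\theta}\lesssim\theta^{-1/2},\qquad[\delta_z\Phi]_{I_\theta}\lesssim|z|^\gamma\theta^{-(1+\gamma)/2},\label{b1}\\
[\Phi]_{I'_\theta}\lesssim\theta^{-1/4},\qquad[\delta_z\Phi]_{I'_\theta}\lesssim|z|^\gamma\theta^{-1/4}.\label{b2}
\end{gather}
If $\gamma=1$, then in addition
\begin{equation}\label{b3}
[\nabla\Phi]_{I_\theta}\lesssim\theta^{-1},\qquad[\delta_\zeta\nabla\Phi]_{I_\theta}\lesssim\theta^{-1}\big(\sqrt\theta+|\zeta|/\sqrt\theta\big).
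\end{equation}
\end{lem}

\begin{proof}
Let $f_\theta$ be $f$ mollified at scale $\ell\sqrt\theta$. By \eqref{w1}, for $t\in[1/4,1]$ and $1\le j\le4$,
\[
\|f-f_\theta\|_{L^q(w_1)}\lesssim\sqrt\theta,\qquad\|\nabla^jf_\theta\|_{L^q(w_t)}\lesssim\theta^{(1-j)/2}.
\]
The function $v=u-f_\theta$ solves $(\partial_t+L)v=-Lf_\theta$, so that $v(t)=P_{t,1}(f-f_\theta)+\int_t^1P_{t,s}Lf_\theta\,ds$. Jensen's inequality and \eqref{w3} give $\|v(t)\|_{L^q(w_t)}\lesssim\sqrt\theta$ for $t\in[1-3\theta,1]$. Lemma \ref{lem:pde}(i), with $\varrho=\ell\sqrt\theta$ and weight $w$, gives \eqref{b1}. It does so even on the larger interval $[1-5\theta/2,1-\theta/2]$.

If $\gamma=1$, the bound on $\delta_z\Phi$ allows us to differentiate the equation:
\begin{equation}\label{diffeq}
(\partial_t+L)\partial_iu=-\partial_i\ba\cdot\Phi .
\end{equation}
Thus $(\partial_t+L)\partial_iv=F$ with $F=-\partial_i\ba\cdot\Phi-L\partial_if_\theta$. In a neighborhood of $I_\theta$ we have $[\partial_iv]\lesssim1$, $[F]\lesssim\theta^{-1}$ and $[\delta_\zeta F]\lesssim\theta^{-1/2}+|\zeta|\theta^{-3/2}$. A second application of Lemma \ref{lem:pde}(i) gives \eqref{b3}.

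Near time $0$ the weight $w$ is singular, so we use a larger exponent. Define
\[
U(t,x)^q=\int\big(p(t,x;1,y)+e^{-R^2}m_{1-t}(x-y)\big)|f(y)|^qdy .
\]
Then $|u|\le U$, and $\int U(t)^qw_t\le C$ for $t\in(0,1)$ by \eqref{w3}. Lemma \ref{lem:scale}, applied in the backward variables, gives $U(\cdot+\zeta)\le CU$ for $|\zeta|\le\ell/2$ and $|t|\le3/4$.

Let $n=2d+4$ and $\varpi(t,x)=U(t,x)^{q-n}w_{t+\ell^3}(x)$. For $-\ell^6\le t\le2/3$,
\[
\int|u(t)|^n\varpi(t)\le C\int U(t+\ell^3)^qw_{t+\ell^3}\le C.
\]
Lemma \ref{lem:pde}(i) with $\varrho=\ell^3$ shows that $\Phi$ and $|z|^{-\gamma}\delta_z\Phi$ have norm $\lesssim1$ in $L^n([0,\frac12]\times\R^d,\varpi)$. Finally $w_t\le C\theta^{-d/2}w_{t+\ell^3}$ on $I'_\theta$. H\"older's inequality for the measure $U^qw$ therefore gives $[F]_{I'_\theta}\le C\theta^{-(d+2)/(2n)}\|F\|_{L^n(\varpi)}$ for every $F$. This proves \eqref{b2}.
\end{proof}

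\subsection{Estimates on the density of the Euler scheme}
Let $\Gamma_s(\ba,\cdot)$ be the Gaussian density with mean $sb$ and covariance $sa$. Enlarging $\Lambda$ if necessary, we have for $s\le1$ and any two values $\ba,\ba'$ of the coefficients
\begin{equation}\label{gauss}
\begin{gathered}
\Gamma_s(\ba,z)\le Cg_{\Lambda s}(z),\qquad|\Gamma_s(\ba,z)-\Gamma_s(\ba',z)|\le C|\ba-\ba'|g_{\Lambda s}(z),\\
|\Gamma_s(\ba,z)-\Gamma_s(\ba,-z)|\le C\sqrt s\,g_{\Lambda s}(z).
\end{gathered}
\end{equation}
Set $G_t(x)=\bar p_t(x)\,\E[\ba(\tau_t,\bar X_{\tau_t})-\ba(t,x)\mid\bar X_t=x]$. By It\^o's formula, for $\phi\in C_c^\infty((0,3)\times\R^d)$,
\begin{equation}\label{ito}
\iint\big(\bar p\,(\partial_t+L)\phi+G\cdot\D\phi\big)=0,\qquad\text{and}\qquad\int f(\bar p_1-p_1)=\int_0^1\!\!\int G\cdot\Phi .
\end{equation}
We claim that
\begin{equation}\label{G}
|G_t|\lesssim\kappa h^{\gamma/2}w_t .
\end{equation}
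Let $z=\bar X_t-\bar X_{\tau_t}$, $s=t-\tau_t$, and let $A$ be a large constant. The event $|z|\le AR\sqrt h$ contributes at most $C\kappa Rh^{\gamma/2}\bar p_t$, and \eqref{w2} applies. On the complement, $(h+|z|)^\gamma g_{\Lambda s}(z)\le Ch^{\gamma/2}e^{-R^2}g_{2\Lambda s}(z)$. Since $g_{2\Lambda s}*\Law(\bar X_{\tau_t})\le Cm_t$, the claim follows.

Set $h_1=\ell^{-10}h$, and write $\ee(z)$ for any function of the form $Ce^{C|z|/\sqrt h}$. By \eqref{w1},
\begin{equation}\label{w4}
w_{t'}(x+z)\le\ee(z)w_t(x)\qquad\text{for }t\ge h_1,\ |t'-t|\le2h .
\end{equation}
Any $z$ can be split into $\lceil|z|/\sqrt h\rceil$ equal steps. At times $t\ge h_1$, a bound on $\delta_z$ for $|z|\le\sqrt h$ thus extends to all $z$ at the cost of a factor $\ee(z)$. We use this without further comment. We also write $\bar p^\tau(t,x)=\bar p_{\tau_t}(x)$.

\begin{lem}\label{lem:forw}
For $h_1\le\theta\le1/2$, $|\zeta|\le\ell^4\sqrt\theta$ and $z\in\R^d$,
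\[
[\bar p(\cdot+\zeta)-\bar p^\tau]^*_{[\theta,2\theta]}\lesssim\Big(\frac{\sqrt h+|\zeta|}{\sqrt\theta}\Big)^\gamma,\qquad[\delta_z\bar p^\tau]^*_{[\theta,2\theta]}\lesssim\Big(\frac h\theta\Big)^{\gamma/2}\ee(z).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:pde}(ii) with $n=q'$, $\varpi=w^{1-q'}$ and $\varrho=\ell\sqrt{\theta/2}$. By \eqref{w2}, \eqref{ito} and \eqref{G},
\begin{equation}\label{transl}
[\delta_\zeta\bar p]^*_{[\theta,2\theta]}\lesssim h^{\gamma/2}+(|\zeta|/\sqrt\theta)^\gamma .
\end{equation}
Both assertions will therefore follow from $[\bar p-\bar p^\tau]^*_{[\theta,2\theta]}\lesssim(h/\theta)^{\gamma/2}$.

Write $\tau=\tau_t$ and let $s\in[\tau-h,\tau-h/2]$. Then
\[
\bar p_\tau(y)=\E\big[\Gamma_{\tau-s}\big(\ba(\tau-h,\bar X_{\tau-h}),y-\bar X_s\big)\big].
\]
Replace $\bar X_{\tau-h}$ by $y$ inside $\ba$. By \eqref{gauss}, \eqref{w2} and \eqref{w4}, the error is at most
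\[
C\int\bar p_{\tau-h}(x)|y-x|^\gamma g_{\Lambda h}(y-x)dx\le Ch^{\gamma/2}w_t(y).
\]
What remains is the average of $\bar p_s(y-z)$ against a probability density bounded by $Cg_{\Lambda h}(z)$. Averaging also over $s$, we obtain
\[
|\bar p_\tau(y)-\bar p_t(y)|\le Ch^{\gamma/2}w_t(y)+\frac Ch\int_{-2h}^0\int|\delta_{(s,z)}\bar p|(t,y)\,g_{\Lambda h}(z)\,dz\,ds .
\]
Minkowski's inequality and \eqref{transl} conclude the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weak} for $\gamma<1$}
In this subsection $\gamma=1$ is allowed until the last sentence. We estimate $\iint G\cdot\Phi$ block by block. By \eqref{G} and Lemma \ref{lem:back}, the contribution of $I_\theta\cup I'_\theta$ is $\lesssim\kappa h^{\gamma/2}\sqrt\theta$. The blocks with $\theta<h_1$ thus contribute $\lesssim\kappa h^{(1+\gamma)/2}\le\kappa h^\gamma$ in total.

Consider now the blocks with $\theta\ge h_1$. Replacing $\ba(\tau_t,\bar X_{\tau_t})$ by $\ba(t,\bar X_{\tau_t})$ in $G$ costs at most $C\kappa h^\gamma\iint|\Phi|w\lesssim\kappa h^\gamma$. Let
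\[
\pi(t,x,z)=\bar p_{\tau_t}(x)\,\Gamma_{t-\tau_t}(\ba(\tau_t,x),z)
\]
be the density of $(\bar X_{\tau_t},\bar X_t-\bar X_{\tau_t})$. Up to the sign, we are left with the time integral of
\[
\iint\delta_z\ba(t,x)\cdot\Phi(t,x+z)\,\pi(t,x,z)\,dx\,dz=-\iint\delta_z\ba(t,x)\cdot\Phi(t,x)\,\pi(t,x+z,-z)\,dx\,dz .
\]
The equality comes from the change of variables $(x,z)\mapsto(x+z,-z)$. The sum of its two sides is $S_t+S'_t$, where
\begin{align*}
S_t&=\iint\delta_z\ba\cdot\delta_z\Phi\ \pi(t,x,z)\,dx\,dz,\\
S'_t&=\iint\delta_z\ba\cdot\Phi\,\big(\pi(t,x,z)-\pi(t,x+z,-z)\big)\,dx\,dz .
\end{align*}

Let $\omega(z)=|z|^{-d}e^{-|z|^2/(4\Lambda h)}$. Then $g_{\Lambda s}\le C\omega$ for all $s\le h$, and $\int|z|^\beta\omega(z)\ee(z)dz\le C_\beta h^{\beta/2}$ for $\beta>0$. By \eqref{gauss} and \eqref{w2}, we have $\pi\le C\omega(z)w_t(x)$ and
\[
|\pi(t,x,z)-\pi(t,x+z,-z)|\le C\omega(z)\big(|\delta_z\bar p^\tau|+(|z|^\gamma+\sqrt h)w\big)(t,x).
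\]
Also $|\delta_z\ba|\le K\kappa|z|^\gamma$, and $[\Phi]_{[1/2,1]}\lesssim1$ by \eqref{b1}, since $q<2$. We apply H\"older's inequality for each fixed $z$, use Lemmas \ref{lem:back} and \ref{lem:forw}, and integrate in $z$. This gives
\begin{equation}\label{blocks}
\int_{I'_\theta}(|S_t|+|S'_t|)dt\lesssim\kappa h^\gamma\theta^{1/4},\qquad\int_{1/2}^1|S'_t|dt\lesssim\kappa h^\gamma,\qquad\int_{I_\theta}|S_t|dt\lesssim\kappa h^\gamma\theta^{(1-\gamma)/2}.
\end{equation}
For $\gamma<1$ these bounds are summable over the dyadic $\theta$, which proves the proposition.

\subsection{Proof of Proposition \ref{prop:weak} for $\gamma=1$}
Only the last bound in \eqref{blocks} fails to be summable. Let $\Theta$ be the set of dyadic $\theta\in[h_1,\ell^{16}]$. There are $O(\ln R)$ blocks with $\theta>\ell^{16}$, and \eqref{blocks} suffices for them. For the same reason we may assume that $\Theta$ has at least three elements.

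Choose a smooth function $\vartheta:\R\to[0,1]$ supported in the interval $\bigcup_{\theta\in\Theta}I_\theta$, at distance at least $h$ from its endpoints. We require that $\vartheta=1$ on all these blocks except the two extreme ones, on which $|\vartheta'|\le C/\theta$. It remains to prove that
\[
\Big|\int\vartheta(t)S_t\,dt\Big|\lesssim\kappa h .
\]
On these blocks $w_t$ is comparable to $w_1$. Write $\|\cdot\|$ for the norm of $L^q(w_1)$, so that
\begin{equation}\label{diffgrad}
\|\delta_z\Psi\|\le|z|\,\ee(z)\|\nabla\Psi\|
\end{equation}
for every $\Psi$. Let $\beta=\min(\frac14,\frac12-\frac1{q'})>0$. We call a term \emph{negligible} if the integral of its absolute value over $I_\theta$ is $\lesssim\kappa h\theta^\beta$. Restricting the estimate of Lemma \ref{lem:forw} from $[1/2,1]$ to $I_\theta$ costs a factor $\theta^{-1/q'}$. Hence, for $\theta\in\Theta$,
\begin{equation}\label{f2}
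[\bar p(\cdot+\zeta)-\bar p^\tau]^*_{I_\theta}+[\delta_y\bar p^\tau]^*_{I_\theta}\lesssim\theta^\beta\qquad\text{if }|\zeta|,|y|\le2\sqrt\theta .
\end{equation}

\paragraph{Freezing the coefficients.}
For $t\in I_\theta$, the function $\tilde\ba=\ba(t,\cdot)-\ba(1,\cdot)$ is bounded by $C\kappa\theta$ and is $C\kappa$-Lipschitz. Let $\varphi$ be an even mollifier of radius $\theta^{3/4}$. Then $\tilde\ba*\varphi$ is $C\kappa\theta^{1/4}$-Lipschitz, so its contribution to $S_t$ is negligible by \eqref{b3} and \eqref{diffgrad}.

With $H=\delta_z\Phi\,\pi(\cdot,\cdot,z)$, the contribution of $\tilde\ba-\tilde\ba*\varphi$ equals $\iint\delta_z\tilde\ba\cdot(H-H*\varphi)\,dx\,dz$. For $|y|\le\theta^{3/4}$, we bound the increments of the three factors of $H$ by \eqref{b3}, \eqref{f2} and \eqref{gauss} respectively. This gives
\[
\int_{I_\theta}\int|\delta_yH|\,dx\,dt\lesssim|z|\,\omega(z)\ee(z)\,(\theta^{1/4}+\theta^\beta+\theta^{3/4}).
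\]
Multiplying by $C\kappa|z|$ and integrating in $z$, we see that this contribution is negligible too. We may thus replace $\delta_z\ba(t,x)$ by $\delta_z\ba(1,x)$ in $S_t$.

\paragraph{Freezing the density.}
Let $\hat p_\theta$ be the time average of $\bar p$ over $I_\theta$. For $\theta'\in\{\theta,\theta/2\}$ and $t\in I_\theta$,
\[
|\bar p_{\tau_t}-\hat p_{\theta'}|\le\frac2\theta\int_{-2\theta}^{2\theta}|\bar p_{\tau_t}-\bar p_{t+s}|\,ds .
\]
So $[\bar p^\tau-\hat p_{\theta'}]^*_{I_\theta}\lesssim\theta^\beta$ by \eqref{f2}. In particular $\hat p_\theta-\hat p_{\theta/2}$ has norm $\lesssim\theta^\beta$ in $L^{q'}(w_1^{1-q'})$. Summing a geometric series, we find that $\hat p=\hat p_{\min\Theta}$ satisfies $[\bar p^\tau-\hat p]^*_{I_\theta}\lesssim\theta^\beta$ for every $\theta\in\Theta$. Also $0\le\hat p\le Cw_1$.

Replacing $\ba(\tau_t,x)$ by $\ba(1,x)$ changes $\Gamma$ by at most $C\theta\omega(z)$. Up to negligible terms, $S_t$ therefore equals $\mathcal B_t(\Phi(t))$, where
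\[
\mathcal B_t(\Psi)=\iint\delta_z\ba(1,x)\cdot\delta_z\Psi(x)\,\hat p(x)\,\Gamma_{t-\tau_t}(\ba(1,x),z)\,dx\,dz .
\]
This linear form is $h$-periodic in $t$, and $|\mathcal B_t(\Psi)|\le C\kappa h\|\nabla\Psi\|$ by \eqref{diffgrad}.

\paragraph{Averaging over one step.}
Let $\Psi_t=\vartheta(t)\Phi(t)$, and let $\bar{\mathcal B}$ be the mean of $\mathcal B_t$ over one period. By \eqref{b3}, for $0\le s\le h$,
\[
\int\|\nabla\Psi_{t+s}-\nabla\Psi_t\|\,dt\lesssim\sum_{\theta\in\Theta}\big(\sqrt\theta+\sqrt{h/\theta}\big)\le C.
\]
Up to an error $\lesssim\kappa h$, the integral $\int\mathcal B_t(\Psi_t)dt$ is thus equal to
\[
\frac1h\int_0^h\!\int\mathcal B_t(\Psi_{t+s})\,dt\,ds=\bar{\mathcal B}\Big(\int\Psi_t\,dt\Big).
\]

\paragraph{The elliptic estimate.}
It remains to show that $\|\nabla\int\Psi_tdt\|\lesssim1$. We have $\partial_i\int\Psi_tdt=\D v_i$ with $v_i=\int\vartheta\,\partial_iu\,dt$. By \eqref{diffeq} and an integration by parts in time,
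\[
\ba(1,\cdot)\cdot\D v_i=\int\Big(\vartheta'\,\partial_iu+\vartheta\,(\ba(1,\cdot)-\ba(t,\cdot))\cdot\partial_i\Phi-\vartheta\,\partial_i\ba\cdot\Phi\Big)dt .
\]
The first term lives on two blocks, and its integral has norm $\lesssim1$ by \eqref{b1}. On $I_\theta$, the other two terms contribute $\lesssim\theta$ and $\lesssim\sqrt\theta$, by \eqref{b3} and \eqref{b1}. Also $\|v_i\|\lesssim1$. We apply Lemma \ref{lem:pde}(i) to the time-independent function $v_i$, with coefficients $\ba(1,\cdot)$, weight $w_1$ and $\varrho=\ell$. It gives $\|\D v_i\|\lesssim1$. This completes the proof of Proposition \ref{prop:weak}, and hence of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:hyp}
We may take $x_0=0$. The usual strong error estimate gives $\|\bar X_t-X_t\|_n\le C_n\sqrt{th}$ for all $n$. It is therefore enough to prove that
\[
\Delta_\rho(t)\le C\eta\sqrt{th}\qquad\text{when }\eta:=t^{-r/2}\sqrt{th}\le1 .
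\]
Note that $h\le C\eta\sqrt{th}$, because $r\ge2$.

We use the standard rules of Malliavin calculus \cite{Nualart}, with derivative $D$. We write $F=O(A)$ when each Sobolev norm $\|F\|_{l,n}$ is at most $C_{l,n}A$, uniformly in all the parameters. Let $J_s$ be the Jacobian matrix of the flow of \eqref{sde}. The variables $X_s$, $J_s$, $J_s^{-1}$ and their derivatives $D_{s_1}\cdots D_{s_l}$ are bounded in every $L^n$, uniformly in the time variables.

\subsection{The leading term of the error}
Set $\sigma_0=b$, $W^0_s=s$ and $e_s=\bar X_s-X_s$. Then $de_s=\sum_{j\ge0}(\partial\sigma_j(s,X_s)e_s+y^j_s)dW^j_s$. By Taylor's formula, the adapted processes $y^j$ satisfy
\[
\Big\|y^j_s+\sum_{i\ge1}(\partial\sigma_j\sigma_i)(\tau_s,X_{\tau_s})(W^i_s-W^i_{\tau_s})\Big\|_n\le C_nh .
\]
By variation of constants,
\[
e_t=J_t\int_0^tJ_s^{-1}\Big(\sum_{j\ge0}y_s^j\,dW^j_s-\sum_{j\ge1}\partial\sigma_j(s,X_s)y^j_s\,ds\Big).
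\]
We replace $y^j_s$ by its leading term, and $J_s^{-1}$ and $\partial\sigma_j(s,X_s)$ by their values at $\tau_s$. This costs $C_nh$ in $L^n$. The $ds$ integrals then take the form
\[
\int_0^t\xi_{\tau_s}(W^i_s-W^i_{\tau_s})ds=\int_0^t\xi_{\tau_s}\big((\tau_s+h)\wedge t-s\big)dW^i_s,
\]
with $\xi$ adapted and bounded in every $L^n$. So they are also of order $h$. We conclude that $\|\bar X_t-X_t-Z\|_\rho\le Ch$, where $Z=J_tM$ and
\[
M=-\sum_{i,j\ge1}\int_0^t\int_{\tau_s}^sJ_{\tau_s}^{-1}(\partial\sigma_j\sigma_i)(\tau_s,X_{\tau_s})\,dW^i_{s'}\,dW^j_s .
\]
The variable $M$ is the double Skorohod integral of a kernel $\mathbf m(s',s)$. The values of this kernel are $O(1)$, and its support has area at most $th$. Hence $\mathbf m=O(\sqrt{th})$ as an element of $L^2([0,t]^2)$. Meyer's inequalities give $Z=O(\sqrt{th})$.

\subsection{The velocity of the interpolation}
For $\theta\in[0,1]$, let $X^\theta=X_t+\theta Z$. The laws of $X^\theta$ solve the continuity equation with velocity $\E[Z|X^\theta=x]$. By \eqref{ags} below, it suffices to show that
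\begin{equation}\label{velocity}
\|\E[Z|X^\theta]\|_\rho\le C\eta\sqrt{th}.
\end{equation}
Let $\Xi_t$ be the map of Lemma \ref{lem:coord}, and set $Y^\theta=\Xi_t(X^\theta)$. This variable generates the same $\sigma$-field as $X^\theta$. Let $\Sigma^\theta$ be its Malliavin matrix. The lemma gives $Y^0=O(1)$ and $1/\det\Sigma^0=O(1)$. Its bounds on the derivatives of $\Xi_t$ give $Y^\theta=Y^0+O(\eta)$. Therefore
\[
\varsigma:=\det\Sigma^\theta/\det\Sigma^0=1+O(\eta).
\]
Let $\psi=\varphi(\varsigma)$, where $\varphi$ is smooth, supported in $(\frac12,\frac32)$, and $\varphi(1)=1$. Then $\psi=1+O(\eta)$.

For $g\in C_c^\infty(\R^d,\R^d)$, the duality formula gives
\begin{equation}\label{dual}
\E[Z\cdot g(Y^\theta)]=\E[(1-\psi)Z\cdot g(Y^\theta)]+\E\big\langle\mathbf m,D^2\big(\psi J_t^*g(Y^\theta)\big)\big\rangle .
\end{equation}
In the first term, $(1-\psi)Z=O(\eta\sqrt{th})$. The second term is a finite sum of expressions $\E[Q\,\partial^\mu g_i(Y^\theta)]$ with $|\mu|\le2$, where $Q$ vanishes on $\{\varsigma<1/2\}$. Each $Q$ is the product of an $O(1)$ factor and of a pairing $\langle\mathbf m,DF\otimes DF'\rangle$ or $\langle\mathbf m,D^2F\rangle$. Here $F$ and $F'$ are taken among $\psi$ and the entries of $J_t$ and $Y^\theta$.

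Each such $F$ equals $F_0+O(\eta)$, where $F_0$ is $1$ or an entry of $J_t$ or $Y^0$. By Lemma \ref{lem:coord}, $D_sF_0=O(t^{-1/2})$ and $D_{s'}D_sF_0=O(t^{-1})$. Since $\mathbf m$ is supported on a set of area at most $th$, the pairings which involve only the $F_0$ are $O(h)$. The remaining pairings are $O(\eta\sqrt{th})$ by the Cauchy--Schwarz inequality. Thus $Q=O(\eta\sqrt{th})$.

We now integrate by parts $|\mu|$ times with respect to $Y^\theta$. As $Q$ vanishes on $\{\varsigma<1/2\}$, the factor $1/\det\Sigma^\theta$ in the usual formula can be replaced by $\tilde\varphi(\varsigma)/\det\Sigma^0=O(1)$, where $\tilde\varphi\in C_b^\infty$ and $\tilde\varphi(x)=1/x$ for $x\ge1/2$. By locality the resulting weight again vanishes on $\{\varsigma<1/2\}$, so the step can be repeated. We obtain $\E[Q\,\partial^\mu g_i(Y^\theta)]=\E[Q'g_i(Y^\theta)]$ with $Q'=O(\eta\sqrt{th})$.

It follows that \eqref{dual} is bounded by $C\eta\sqrt{th}\,\|g(Y^\theta)\|_{\rho/(\rho-1)}$. This proves \eqref{velocity}, and Theorem \ref{thm2}.\qed

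\section{Proof of Proposition \ref{prop:low}}\label{sec:low}
\paragraph{Roughness in time.}
Take $d=1$ and $\sigma=1$. For $\gamma=1$, let $b(t)=t$. The means of $X_1$ and $\bar X_1$ then differ by $1/(2N)$. For $\gamma<1$, take the $\gamma$-H\"older function $b(t)=\sum_{j\ge0}2^{-j\gamma}\cos(2\pi2^jt)$. For $N=2^n$, the means differ by $\sum_{j\ge n}2^{-j\gamma}\ge N^{-\gamma}$.

\paragraph{Roughness in space.}
Take $b=0$ and $a(x)=1+\eta\cos(\nu x)$, with $\nu=6\sqrt N$ and $\eta=\nu^{-\gamma}/2$. The $\gamma$-H\"older constant of $a$ is at most $1$, and $\nu^{-2}\le4\eta^2$. Let $A_j=\int_0^1\E\cos(j\nu X_t)dt$. It\^o's formula for $\cos(2\nu x)$ and $\cos(\nu x)$ gives $|A_2|\le C\eta$ and $|A_1+\eta(1+A_2)/2|\le4\nu^{-2}$. Hence
\[
\E X_1^2=1+\eta A_1\le1-\eta^2/2+C\eta^3 .
\]
For the scheme, let $c_i=\E\cos(\nu\bar X_{ih})$. Then $c_{i+1}=\E[\cos(\nu\bar X_{ih})e^{-18a(\bar X_{ih})}]$, so that $|c_{i+1}|\le e^{-18}|c_i|+18e^{-9}\eta$. Therefore
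\[
\E\bar X_1^2=1+\frac\eta N\sum_{i<N}c_i\ge1-\eta^2/10-C\eta^3 .
\]
For large $N$ the second moments differ by at least $\eta^2/4=cN^{-\gamma}$. By H\"older's inequality they differ by at most $C\Delta_\rho(1)$ when $\rho>1$.

\paragraph{Degeneracy.}
Let $r\ge3$, and consider
\[
dX^1=dW^1,\qquad dX^2=X^1dW^1+\sin^{r-1}(X^1)\,dW^2 .
\]
At the origin, $V_1=\partial_1$ and $(\mathrm{ad}\,V_1)^{r-1}V_2=(r-1)!\,\partial_2$. So Theorem \ref{thm2} applies. Fix a grid time $t>0$ and let $F(x)=x_2-(x_1^2-t)/2$. Then
\begin{align*}
F(X_t)&=\int_0^t\sin^{r-1}(W^1_s)dW_s^2,\\
F(\bar X_t)&=\int_0^t\sin^{r-1}(W^1_{\tau_s})dW_s^2-\frac12\sum_{i<t/h}\big((W^1_{(i+1)h}-W^1_{ih})^2-h\big).
\end{align*}
Their $L^n$ norms are at most $C_nt^{r/2}$ and $C_n(t^{r/2}+\sqrt{th})$ respectively. The derivative of $s\mapsto\E\sin^{2r-2}(W^1_s)$ is bounded by $Cs^{r-2}$. For $t$ below a small constant $t_0$, it follows that
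\[
\E F(\bar X_t)^2-\E F(X_t)^2\ge th/2-Cht^{r-1}\ge th/4 .
\]
For $\rho>1$, H\"older's inequality under an optimal coupling bounds the left-hand side by $C\Delta_\rho(t)(t^{r/2}+\sqrt{th})$. This is the reverse of \eqref{profile}.

For $\rho=1$, let $N\to\infty$ and choose grid times $t\sim c_1h^{1/(r-1)}$, with $c_1$ small. The function $\tilde F=\min(|F|,(1-|x_1|)^+)$ is $2$-Lipschitz, and $\E\tilde F(X_t)\le Ct^{r/2}\le Cc_1\sqrt{th}$. The Paley--Zygmund inequality and $\PP(|W^1_t|>1/2)\to0$ give $\E\tilde F(\bar X_t)\ge c\sqrt{th}$, with $c$ independent of $c_1$. Hence $\Delta_1(t)\ge cN^{-r/(2r-2)}$.\qed

\section{Technical lemmas}\label{sec:tech}
\subsection{Transport and negative Sobolev norms}
We use the following part of \cite[Theorem 8.3.1]{AGS}. Let $\rho>1$, and let $(\mu_\theta)_{\theta\in[0,1]}$ be a narrowly continuous curve of probability measures with finite moments of order $\rho$. If $\partial_\theta\mu_\theta+\nabla\cdot(v_\theta\mu_\theta)=0$ in the sense of distributions, then
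\begin{equation}\label{ags}
\W_\rho(\mu_0,\mu_1)\le\int_0^1\|v_\theta\|_{L^\rho(\mu_\theta)}d\theta .
\end{equation}
By homogeneity, this holds for positive measures of any common finite mass. For $\xi=0$, the next lemma is the inequality of \cite{Peyre,Ledoux}.

\begin{lem}\label{lem:transport}
Let $\mu,\nu$ be probability measures with moments of order $2\rho$ bounded by $A$. Let $\xi$ be a signed measure with zero mass, total variation at most $\eta$, and finite moment of order $\rho$. If
\[
\Big|\int f\,d(\nu-\mu-\xi)\Big|\le\eta'\|\nabla f\|_{L^{\rho/(\rho-1)}(\mu)}\qquad\text{for all }f\in C_c^\infty,
\]
then $\W_\rho(\mu,\nu)\le\rho\eta'+C(A\eta)^{1/(2\rho)}$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, $\nu-\mu-\xi=-\nabla\cdot(F\mu)$ with $\|F\|_{L^\rho(\mu)}\le\eta'$. The curve $\mu_\theta=(1-\theta)(\mu+\xi^+)+\theta(\nu+\xi^-)$ has velocity $F\,d\mu/d\mu_\theta$. The $L^\rho(\mu_\theta)$ norm of this velocity is at most $(1-\theta)^{1/\rho-1}\eta'$. By \eqref{ags}, there is a coupling $\pi$ of $\mu_0$ and $\mu_1$ with cost at most $(\rho\eta')^\rho$.

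The measure $\frac{d\mu}{d\mu_0}(x)\frac{d\nu}{d\mu_1}(y)\pi(dx,dy)$ is bounded by $\pi$. Its marginals are bounded by $\mu$ and $\nu$, and its mass is at least $1-\eta$. By the Cauchy--Schwarz inequality, any coupling of the remaining parts of $\mu$ and $\nu$ costs at most $C\sqrt{A\eta}$.
\end{proof}

\subsection{Consequences of the Gaussian bounds}
In this subsection and the next, we work under the assumptions of Proposition \ref{prop:scaled}. Consider a family $(v_t)_{0\le t\le4}$, where $v_0$ is the Dirac mass at $0$ and the other $v_t$ are positive functions, such that
\begin{equation}\label{family}
C_0^{-1}g_{\lambda(t-s)}*v_s\le v_t\le C_0\,g_{\Lambda(t-s)}*v_s,\qquad0\le s<t\le4 .
\end{equation}
By \eqref{aronson} and the comments after it, this holds for $p_t$ and for $\bar p_t$. It also holds for the backward family $v_t(z)=p(t_0-t,y+z;t_0,y)$, for any $t_0$ and $y$.

\begin{lem}\label{lem:scale}
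There are $k\ge7$ and $C$, depending only on $(d,\lambda,\Lambda,C_0)$, with the following property. For every $R\ge2$, the function $v_t+e^{-R^2}m_t$ satisfies \eqref{w1} with $\ell=R^{-k}$.
\end{lem}

\begin{proof}
By scaling we take $t=1$. Fix $x$ and set $H(\theta,\mu)=(g_{\mu\theta}*v_{1-\theta})(x)/v_1(x)$ for $0<\theta\le1$. By \eqref{family}, we have $H(\theta,\lambda)\le C_0$, and $H(\theta,3\Lambda)\le C_0H(2\theta,2\Lambda)$ for $\theta\le1/2$. Define $\beta\in(0,1)$ by $\frac1{2\Lambda}=\frac\beta{3\Lambda}+\frac{1-\beta}\lambda$. H\"older's inequality gives
\[
H(\theta,3\Lambda)\le CH(2\theta,3\Lambda)^\beta H(2\theta,\lambda)^{1-\beta}\le CH(2\theta,3\Lambda)^\beta .
\]
Since $H(1,3\Lambda)\le Ce^{C|x|^2}$, iteration yields $H(2^{-j},3\Lambda)\le C\exp(C\beta^j|x|^2)$.

Let $\theta=2^{-j}$, where $j$ is the least integer with $\beta^jR^2\le1$. If $k$ is large enough, then $\theta\ge2\ell^2$. Let $|t'-1|\le\ell^2$, $|z|\le\ell$, and let $A$ be a large constant. For $|x|\le AR$,
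\[
v_{t'}(x+z)\le C_0\,(g_{\Lambda(t'-1+\theta)}*v_{1-\theta})(x+z)\le CH(\theta,3\Lambda)v_1(x)\le Cv_1(x).
\]
For $|x|>AR$, we have $v_{t'}(x+z)\le C_0g_{\Lambda t'}(x+z)\le Ce^{-R^2}m_1(x)$. In both cases $m_{t'}(x+z)\le Cm_1(x)$. This proves the first inequality in \eqref{w1} for $|z|\le\ell$. Iterating in space gives it for all $z$.

The second inequality is a Harnack inequality, which we derive from Gaussian bounds in the spirit of \cite{FS}. It is clear for $m$. If $\Lambda s<\lambda$, then $v_s\le C_0g_{\Lambda s}\le Cs^{-d/2}g_\lambda\le Cs^{-d/2}v_1$. Otherwise, choose $s'\in[0,s)$ with $\Lambda(s-s')=\lambda(1-s')$. Then $v_s\le C_0g_{\lambda(1-s')}*v_{s'}\le C_0^2v_1$.
\end{proof}

\begin{lem}\label{lem:comp}
There is a constant $k_1$ such that \eqref{w2} holds.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{ratio}
\bar p_1(y)\le C\exp\big(C\eps(2+|y|)^{k_1}\big)p_1(y)\qquad\text{for all }y .
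\end{equation}
For this purpose take $R=(2+|y|)/\sqrt\lambda$, so that $e^{-R^2/2}\le Cp_1(y)$. Let $\phi(t,x)=p(t,x;1+\ell^2,y)$, which solves $(\partial_t+L)\phi=0$. Let $t\in[0,1]$. By Lemma \ref{lem:scale} for the backward family, $\phi\lesssim\phi(t,x)+e^{-R^2}$ on the parabolic cylinder of radius $\ell^2$ about $(t,x)$. The interior Schauder estimate \cite{KrH} then gives
\[
|\D\phi(t,x)|\lesssim\phi(t,x)+e^{-R^2}\lesssim1 .
\]

Set $F(t)=\E\phi(t,\bar X_t)$. By It\^o's formula, $F'(t)=\E[(\ba(\tau_t,\bar X_{\tau_t})-\ba(t,\bar X_t))\cdot\D\phi(t,\bar X_t)]$. The first factor is bounded. It is at most $CR\eps$ outside an event of probability at most $Ce^{-R^2}$. Hence $|F'|\le CR^{k_1}(\eps F+e^{-R^2})$ for some $k_1$.

By Lemma \ref{lem:scale}, $F(0)=p_{1+\ell^2}(y)\le Cp_1(y)$. Gronwall's lemma gives $F(1)\le C\exp(C\eps R^{k_1})p_1(y)$. For $|x-y|\le\ell$ we have $\phi(1,x)\ge c\ell^{-d}$, and $\bar p_1(y)\le C(\bar p_1(x)+e^{-R^2})$ by Lemma \ref{lem:scale} for $\bar p$. So $\bar p_1(y)\le C(F(1)+e^{-R^2})$, and \eqref{ratio} follows.

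Now rescale a time $t\le3$ to $1$. This multiplies $K$ by a constant and replaces $(\kappa,h)$ by $(\kappa(t/3)^{\gamma/2},1\wedge(h/t))$, so $\eps$ does not increase. Take for $k_1$ the exponent associated with this larger $K$. Let $R\ge2$ satisfy $\eps R^{k_1}\le1$, and let $A$ be a large constant. Then \eqref{ratio} gives $\bar p_t\le Cp_t$ on $B(AR\sqrt t)$. Outside this ball, $\bar p_t\le C_0g_{\Lambda t}\le Ce^{-R^2}m_t$.
\end{proof}

\begin{lem}\label{lem:poinc}
Let $q\ge1$ and $R\ge2$. If $f\in C^1_b(\R^d)$ and $\int fg_\lambda=0$, then
\[
\|f\mathbf 1_{B(R)}\|_{L^q(p_1)}\le CR^C\|\nabla f\|_{L^q(p_1)} .
\]
\end{lem}

\begin{proof}
Let $s_0=\lambda/\Lambda$, so that $p_{s_0}\le C_0g_\lambda\le C_0^2p_1$. The Gaussian Poincar\'e inequality $\|f\|_{L^q(g_\lambda)}\le C\|\nabla f\|_{L^q(g_\lambda)}$, see \cite{Pisier}, gives $\|f(X_{s_0})\|_q\le C\|\nabla f\|_{L^q(p_1)}$.

Let $A$ be a large constant, and take the $w$ and $\ell$ associated with the parameter $AR/\sqrt\lambda$. Then $w_1\le Cp_1$ on $B(AR)$. Let $s_0<\dots<s_n=1$ be equally spaced, with $n=\lceil\ell^{-2}\rceil$. Let $\Omega_0$ be the event that all the $X_{s_i}$ lie in $B(AR)$. For $|y|\le R$, \eqref{aronson} gives
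\[
\PP(\Omega_0^c\mid X_1=y)\le Cn\exp\Big(\frac{R^2}{2\lambda}-\frac{A^2R^2}{2\Lambda}\Big)\le\frac12
\]
if $A$ is large enough. It therefore suffices to bound $\|f(X_1)\mathbf 1_{\Omega_0}\|_q$.

Set $F=|\nabla f|^q\mathbf 1_{B(AR)}$. Using the convexity of the ball, the bound $p_{s_i}\le Cw_1$ and \eqref{w1}, we get
\begin{align*}
\E\big[|f(X_{s_{i+1}})-f(X_{s_i})|^q\mathbf 1_{\Omega_0}\big]&\le C\int_0^1\!\!\iint|z|^qF(x+uz)\,w_1(x)\,g_{\Lambda(s_{i+1}-s_i)}(z)\,dx\,dz\,du\\
&\le C\int Fw_1\le C\int|\nabla f|^qp_1 .
\end{align*}
There are $n\le CR^C$ increments, and the triangle inequality concludes the proof.
\end{proof}

\subsection{Weighted parabolic estimates}
Let $1<n<\infty$ and $0<\varrho\le1$. For a bounded interval $I$, let $I^\varrho$ be the set of times within distance $\varrho^2$ of $I$. Let $\varpi>0$ be a weight on $I^\varrho\times\R^d$ such that $\varpi(t,x)\le A\varpi(t',x')$ whenever $|t-t'|\le\varrho^2$ and $|x-x'|\le\varrho$. In this subsection, $\|\cdot\|_I$ is the norm of $L^n(I\times\R^d,\varpi)$.

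\begin{lem}\label{lem:pde}
The following estimates hold for $|\zeta|\le\varrho/4$, with $C=C(d,K,\gamma,n,A)$.
\begin{itemize}
\item[(i)] Let $v\in W^{1,2}_{n,\mathrm{loc}}$ solve $(\partial_t+L)v=F$, and set $\mathcal N=\|v\|_{I^\varrho}+\varrho^2\|F\|_{I^\varrho}$. Then
\[
\varrho\|\nabla v\|_I+\varrho^2\|\D v\|_I\le C\mathcal N,\qquad\varrho^2\|\delta_\zeta\D v\|_I\le C(|\zeta|/\varrho)^\gamma\mathcal N+C\varrho^2\|\delta_\zeta F\|_{I^{\varrho/2}} .
\]
\item[(ii)] Let $v,G\in L^n_{\mathrm{loc}}$ satisfy $\iint(v(\partial_t+L)\phi+G\cdot\D\phi)=0$ for all test functions $\phi$ supported in $I^\varrho\times\R^d$. Then
\[
\|\delta_\zeta v\|_I\le C\|G\|_{I^\varrho}+C(|\zeta|/\varrho)^\gamma\|v\|_{I^\varrho}.
\]
\end{itemize}
\end{lem}

\begin{proof}
By scaling we take $\varrho=1$. We still have $|\delta_\zeta\ba|\le C|\zeta|^\gamma$. Let $Q_s=(-s^2,s^2)\times B(s)$. Cover $I\times\R^d$ by translates of $Q_{1/8}$ centered in this set, in such a way that the corresponding translates of $Q_1$ have bounded overlap. On each of the latter, $\varpi$ is comparable to a constant. It thus suffices to prove the local unweighted estimates.

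We use two classical facts on uniformly parabolic operators with bounded, uniformly continuous coefficients \cite{KrS}. The first is the interior estimate
\[
\|v\|_{W^{1,2}_n(Q_s)}\le C\big(\|v\|_{L^n(Q_{s'})}+\|(\partial_t+L)v\|_{L^n(Q_{s'})}\big),\qquad s<s'.
\]
The second is that the Cauchy problem with zero terminal value and source in $L^n$ is solvable in $W^{1,2}_n$, with the corresponding bound.

The interior estimate gives the first inequality in (i). For the second, apply it on $Q_{1/8}\subset Q_{1/4}$ to $\delta_\zeta v$. This function solves
\[
(\partial_t+L)\delta_\zeta v=\delta_\zeta F-\delta_\zeta\ba\cdot\D v(\cdot+\zeta),
\]
and satisfies $\|\delta_\zeta v\|_{L^n(Q_{1/4})}\le C|\zeta|\,\|v\|_{W^{1,2}_n(Q_{1/2})}$.

We prove (ii) by duality. Let $n'$ be conjugate to $n$, and let $\psi$ be supported in $Q_{1/8}$ with $\|\psi\|_{L^{n'}}=1$. Solve $(\partial_t+L)\phi=\psi$ on $(-1,1)\times\R^d$, with $\|\phi\|_{W^{1,2}_{n'}}\le C$. Let $\chi\in C_c^\infty(Q_{1/4})$ equal $1$ on $Q_{1/8}$. Then
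\[
\psi=(\partial_t+L)(\chi\phi)-\psi',\qquad\psi'=\phi\,(\partial_t+L)\chi+a\nabla\chi\cdot\nabla\phi .
\]
By density, the equation for $v$ can be tested against $\chi\phi$ and $(\chi\phi)(\cdot-\zeta)$. This gives
\[
\Big|\iint\delta_\zeta v\,(\partial_t+L)(\chi\phi)\Big|\le C\|G\|_{L^n(Q_1)}+C|\zeta|^\gamma\|v\|_{L^n(Q_1)} .
\]
Next, $\delta_{-\zeta}\phi$ and $\delta_{-\zeta}\nabla\phi$ have norm at most $C|\zeta|$ in $L^{n'}(Q_{1/2})$. For the time increment of $\nabla\phi$, this follows from the interpolation inequality $\|\nabla F\|^2\le C\|F\|\|\nabla^2F\|$. Hence $\|\delta_{-\zeta}\psi'\|_{L^{n'}}\le C|\zeta|^\gamma$. Since $\iint\delta_\zeta v\,\psi'=\iint v\,\delta_{-\zeta}\psi'$, assertion (ii) follows.
\end{proof}

\subsection{Privileged coordinates and Malliavin estimates}
\begin{lem}\label{lem:coord}
Under the assumptions of Theorem \ref{thm2} with $x_0=0$, there are smooth injective maps $\Xi_t:\R^d\to\R^d$, $t\in(0,T]$, with $|\nabla^l\Xi_t|\le C_lt^{-r/2}$ for $l\ge1$ and with the following property. The variable $Y=\Xi_t(X_t)$ and its Malliavin matrix $\Sigma$ satisfy, for all $l\ge0$ and $n\ge1$,
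\[
\|D_{s_1}\cdots D_{s_l}Y\|_n\le C_{l,n}t^{-l/2},\qquad\|1/\det\Sigma\|_n\le C_n .
\]
\end{lem}

\begin{proof}
\emph{The coordinates.} We adapt the construction of \cite{Bel,BS} to space-time. Choose brackets $U_1,\dots,U_d$ among the $V_{[\alpha,j]}$, with weights $r_1\le\dots\le r_d\le r$, as follows. For every $k$, the $U_i(0)$ with $r_i\le k$ form a basis of the span of the $V_{[\alpha,j]}(0)$ of weight at most $k$. Add $U_0=V_0$, with $r_0=2$, and write $U^\mu=U_0^{\mu_0}\cdots U_d^{\mu_d}$. By the Jacobi identity, the value at $0$ of any iterated bracket of weight $k$ is a combination of the $U_i(0)$ with $r_i\le k$.

Let $B_1,\dots,B_l$ be iterated brackets of $V_0,\dots,V_{d'}$ with total weight $k$. We claim that the functional $\phi\mapsto B_1\cdots B_l\phi(0)$ is a combination of the functionals $\phi\mapsto U^\mu\phi(0)$ with $\sum\mu_ir_i\le k$. We argue by induction on $l$. Exchanging two adjacent factors produces a shorter product of the same weight. The leftmost factor enters only through its value at $0$, so it can be replaced by a combination of the $U_i$ of no greater weight. Moving each factor in turn to the left, and then reordering, proves the claim.

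The vectors $U_0(0),\dots,U_d(0)$ form a basis of $\R^{1+d}$. So the functionals $\phi\mapsto U^\mu\phi(0)$, $|\mu|\le r$, form a basis of the dual of the polynomials of degree at most $r$. For $1\le i\le d$, let $\phi_i$ be the polynomial with $U_i\phi_i(0)=1$ on which all the other functionals vanish. By the claim, $\phi_i$ has \emph{order} $r_i$: this means that $V_{i_1}\cdots V_{i_l}\phi_i(0)=0$ for all words of weight less than $r_i$.

The spatial Jacobian matrix of $\phi=(\phi_1,\dots,\phi_d)$ is invertible at $0$. We cut off the nonlinear part of $\phi$ outside a small neighborhood of $0$. Then $\phi$ has bounded derivatives of all positive orders, and its spatial Jacobian is uniformly close to its value at $0$. In particular, each $\phi(t,\cdot)$ is injective. We set
\[
\Xi_t(x)=\big(t^{-r_i/2}\phi_i(t,x)\big)_{1\le i\le d}.
\]

\emph{The upper bounds.} Let $\chi$ be a smooth function of order $k$, with derivatives of polynomial growth. We claim that
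\[
\|D_{s_1}\cdots D_{s_l}\chi(t,X_t)\|_n\le Ct^{(k-l)^+/2}.
\]
This is standard for $k\le0$. For $k\ge1$, write
\[
\chi(t,X_t)=\sum_{j\ge1}\int_0^tV_j\chi(s,X_s)dW^j_s+\int_0^t\Big(V_0+\frac12\sum_{j\ge1}V_j^2\Big)\chi(s,X_s)ds .
\]
The integrands have orders $k-1$ and $k-2$. Differentiating $l$ times produces these integrals with differentiated integrands, together with derivatives of order $l-1$ of $V_j\chi(s_i,X_{s_i})$. The claim follows by induction on $k$ and the Burkholder inequality. Applied to the $\phi_i$, it gives the bounds on $Y$.

\emph{The determinant.} Let $S_t$ be the linear map which sends $U_i(0)$ to $t^{-r_i/2}$ times the $i$th coordinate vector, for $1\le i\le d$. Set $\mathcal C_t=\sum_{j\ge1}\int_0^t(J_s^{-1}\sigma_j(s,X_s))^{\otimes2}ds$, and let $\lambda(t)$ be the smallest eigenvalue of $S_t\mathcal C_tS_t^*$. By the chain rule,
\[
\det\Sigma\ge c\,(\det J_t)^2\det(S_t\mathcal C_tS_t^*)\ge c\,(\det J_t)^2\lambda(t)^d .
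\]
It thus suffices to bound the negative moments of $\lambda(t)$ uniformly in $t$. We follow the method of Kusuoka and Stroock \cite{KS}.

Let $W^\alpha$ be the iterated Stratonovich integrals of $W$, with $W^0_s=s$ and $W^\emptyset=1$. The stochastic Taylor formula gives
\[
\Big\|J_s^{-1}\sigma_j(s,X_s)-\sum_{\|\alpha\|<r}V_{[\alpha,j]}(0)W_s^\alpha\Big\|_n\le C_ns^{r/2}.
\]
Let $\tilde W_s=W_{ts}/\sqrt t$. For a unit vector $\xi$, we deduce that
\[
\xi\cdot S_t\mathcal C_tS_t^*\xi=\sum_{j\ge1}\int_0^1\Big(\sum_{\|\alpha\|<r}c_{\alpha,j}\tilde W^\alpha_s+\xi\cdot\mathcal R^j_s\Big)^2ds,\qquad c_{\alpha,j}=t^{(\|\alpha\|+1)/2}\,\xi\cdot S_tV_{[\alpha,j]}(0),
\]
with $\|\mathcal R^j_s\|_n\le C_n\sqrt t$. The coordinates of $\xi$ occur among the $c_{\alpha,j}$, so $\sum c_{\alpha,j}^2\ge1$. Hence
\[
\sqrt{\lambda(t)}\ge\sqrt{\lambda_0}-\|\mathcal R\|_{L^2[0,1]},
\]
where $\lambda_0$ is the smallest eigenvalue of the Gram matrix of $(\tilde W^\alpha)_{\|\alpha\|<r}$ in $L^2[0,1]$. It is proved in the appendix of \cite{KS} that $\PP(\lambda_0\le x)\le C_nx^n$ for all $n$ and $x>0$.

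Finally, let $\theta\in(0,1]$. Since $\mathcal C_t\ge\mathcal C_{\theta t}$, we have $\lambda(t)\ge\theta^r\lambda(\theta t)$. At time $\theta t$, the remainder $\mathcal R$ has $L^n$ norms at most $C_n\sqrt\theta$. Therefore, for all $n$,
\[
\PP\big(\lambda(t)\le\theta^{r+1/2}\big)\le\PP\big(\lambda_0\le4\sqrt\theta\big)+\PP\big(\|\mathcal R\|_{L^2[0,1]}\ge\theta^{1/4}\big)\le C_n\theta^n,
\]
uniformly in $t\in(0,T]$. This bounds all the negative moments of $\lambda(t)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AJK1} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa. Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme. \emph{Ann. Appl. Probab.} 24 (2014), 1049--1080.
\bibitem{AJK2} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa. Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme. \emph{Electron. J. Probab.} 20 (2015), no. 70.
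\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd ed., 2008.
\bibitem{BT} V. Bally and D. Talay. The law of the Euler scheme for stochastic differential equations I. \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{Bel} A. Bella\"iche. The tangent space in sub-Riemannian geometry. In \emph{Sub-Riemannian Geometry}, Birkh\"auser, 1996.
\bibitem{BS} R. M. Bianchini and G. Stefani. Graded approximations and controllability along a trajectory. \emph{SIAM J. Control Optim.} 28 (1990).
\bibitem{CKL} E. Cl\'ement, A. Kohatsu-Higa and D. Lamberton. A duality approach for the weak approximation of stochastic differential equations. \emph{Ann. Appl. Probab.} 16 (2006).
\bibitem{Davie} A. M. Davie. Pathwise approximation of stochastic differential equations using coupling. Preprint, 2015.
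\bibitem{FS} E. B. Fabes and D. W. Stroock. A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash. \emph{Arch. Rational Mech. Anal.} 96 (1986).
\bibitem{FL} G. Flint and T. Lyons. Pathwise approximation of SDEs by coupling piecewise abelian rough paths. arXiv:1505.01298.
\bibitem{GL} E. Gobet and C. Labart. Sharp estimates for the convergence of the density of the Euler scheme in small time. \emph{Electron. Commun. Probab.} 13 (2008).
\bibitem{KM} V. Konakov and S. Menozzi. Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. arXiv:1604.00771.
\bibitem{KrH} N. V. Krylov. \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}. AMS, 1996.
\bibitem{KrS} N. V. Krylov. \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. AMS, 2008.
\bibitem{KS} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, Part II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.
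\bibitem{Ledoux} M. Ledoux. On optimal matching of Gaussian samples. \emph{Zap. Nauchn. Sem. POMI} 457 (2017).
\bibitem{LM} V. Lemaire and S. Menozzi. On some non asymptotic bounds for the Euler scheme. \emph{Electron. J. Probab.} 15 (2010); arXiv:1001.1347.
\bibitem{LWW} L. Li, M. Wang and Y. Wang. Estimates of the numerical density for stochastic differential equations with multiplicative noise. arXiv:2409.04991.
\bibitem{MP} R. Mikulevi\v cius and E. Platen. Rate of convergence of the Euler approximation for diffusion processes. \emph{Math. Nachr.} 151 (1991).
\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, 2nd ed., 2006.
\bibitem{Peyre} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1489--1501.
\bibitem{Pisier} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Lecture Notes in Math.} 1206, Springer, 1986.
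\bibitem{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990).
\end{thebibliography}
\end{document}
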